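\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\rs}{r^\star}
\newcommand{\Ms}{M^\star}
\newcommand{\Pp}{\Pi_\perp}

\title{Sharp Rates and Global Linear Convergence of Preconditioned Gradient Descent for Overparameterized Burer--Monteiro Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study preconditioned gradient descent (PrecGD) for minimizing $f(X)=\phi(XX^\T)$ over $n\times r$ matrices, where the convex cost $\phi$ has restricted condition number $\chi$ and a minimizer of rank $\rs\le r$. We show that the best local contraction factor that PrecGD can guarantee per iteration is $1-\Theta(1/(\chi+\sqrt{\chi(r-\rs)}))$. The known rate was worse by a factor of at least $\chi^{3/2}$. Replacing the scalar damping by a closed-form matrix damping removes the rank dependence, and gives $O(\chi\log(1/\epsilon))$ iterations at the same order of cost per iteration. We also prove that perturbed PrecGD converges linearly from any initial point whenever $r>\frac14(\chi-1)^2\rs$, at a rate independent of the conditioning of the minimizer. This is the entire range in which spurious second-order points can be ruled out.
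\end{abstract}

\section{Introduction}

The Burer--Monteiro approach \cite{BM} minimizes a convex function $\phi$ over positive semidefinite matrices by solving
\begin{equation}\tag{BM}
\text{minimize}\quad f(X)=\phi(XX^\T)\quad\text{over }X\in\R^{n\times r}.
\end{equation}
The rank $\rs$ of the solution $\Ms$ is seldom known, so one usually takes $k=r-\rs>0$ extra columns. Gradient descent then converges only sublinearly. Zhang, Fattahi and Zhang \cite{ZFZ21,ZFZ} restored local linear convergence with the iteration
\begin{equation}\tag{PrecGD}\label{prec}
X_+=X-\alpha\nabla f(X)(X^\T X+\eta I)^{-1}.
\end{equation}
Their rate does not depend on $\kappa=\lambda_1(\Ms)/\lambda_{\rs}(\Ms)$. It does depend heavily on the condition number $\chi=L/\mu$ of $\phi$. For their computable choice of $\eta$, the main theorem of \cite{ZFZ} gives $O(\chi^4(1+\sqrt{\chi k})\log(1/\epsilon))$ iterations. No choice of the constants in that theorem brings the prefactor below order $\chi^2(1+\sqrt{\chi k})$.

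The authors observed experimentally that the dependence on $\chi$ is linear, as for gradient descent, and expected that their analysis could be improved. It was also unclear whether the dependence on $k$ is real. Finally, their global guarantee takes a strict saddle property as a hypothesis, and its first phase costs a power of $1/\lambda_{\rs}(\Ms)$.

\subsection{Summary of results}

\paragraph{Local convergence.}
In the neighborhood used in \cite{ZFZ}, PrecGD needs $O((\chi+\sqrt{\chi k})\log(1/\epsilon))$ iterations (Theorem~\ref{thm:scalar}). No choice of $\alpha$ and $\eta$ guarantees a better contraction per iteration, up to an absolute constant (Theorem~\ref{thm:lower}). The neighborhood also has the best possible size, up to a constant.

\paragraph{Matrix damping.}
The damping proposed in \cite{ZFZ} is the Frobenius norm of a certain matrix. If we damp by the matrix itself, the complexity becomes $O(\chi\log(1/\epsilon))$, independent of $n,r,\rs$ and $\kappa$ (Theorem~\ref{thm:matrix}). Each iteration still uses one gradient of $f$ and $O(nr^2)$ further operations.

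\paragraph{Global convergence.}
If $r>\frac14(\chi-1)^2\rs$, then PrecGD with small random perturbations converges linearly from every initial point (Theorem~\ref{thm:global}). No strict saddle property is assumed, and the rate does not involve the spectrum of $\Ms$.

\subsection{Related work}

\paragraph{Preconditioning.}
PrecGD is a damped version of ScaledGD \cite{TMC}. D\'iaz, Jiang and Labassi \cite{DJL} proved local linear convergence for a broad class of composite problems using a Levenberg--Marquardt step. For (BM), this step is
\begin{equation}\tag{LM}\label{lm}
X_+=X-\alpha(\mathcal J^*\mathcal J+\eta I)^{-1}\nabla f(X),\qquad \mathcal J(V)=XV^\T+VX^\T.
\end{equation}
Our lower bound covers \eqref{lm} as well. Geometrically decreasing damping appears in \cite{ZCZ,DJL}. Our matrix damping uses the matrix absolute value of a scaled gradient, and in this respect resembles the Muon method analyzed in \cite{MHCC}.

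\paragraph{Benign landscape.}
R.~Y.~Zhang \cite{Z22} proved that $r>\frac14(\chi-1)^2\rs$ is the exact threshold for excluding spurious second-order points, and raised the problem of proving global linear convergence in this range. For least squares, he later treated approximate second-order points, which gives $\mathrm{poly}(1/\epsilon)$ complexity \cite{Z21}; see also \cite{MZ}. We obtain the linear rate.

\paragraph{Other global methods.}
For matrix sensing, Xu, Shen, Chi and Ma \cite{XSCM} showed that fixed damping and a small random initialization give a polylogarithmic iteration count. They need a restricted isometry constant $\delta\lesssim(\rs)^{-1/2}\kappa^{-C}$, whereas we allow any $\delta<1/2$. Their result is not contained in ours: they need the isometry only at rank $\rs+1$, and their iteration count has no polynomial dependence on the rank. Projected gradient descent also has $\kappa$-free local and global rates \cite{JTK,TZ}, but every step needs a truncated eigendecomposition of an $n\times n$ matrix.

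\paragraph{Notations.}
We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\dagger$ for the pseudoinverse. As in \cite{ZFZ}, the local norms are $\|V\|_{X,\eta}=\|V(X^\T X+\eta I)^{1/2}\|_F$ and $\|V\|^*_{X,\eta}=\|V(X^\T X+\eta I)^{-1/2}\|_F$. The notation $O(\cdot)$ hides only absolute constants.

\section{Convergence Guarantees}

The following assumption is in force throughout. It is implied by the hypotheses of the main theorem of \cite{ZFZ}, where smoothness is required at all ranks.

\begin{assumption}[Restricted conditioning]\label{as}
The function $\phi$ is convex and twice continuously differentiable on the symmetric $n\times n$ matrices. It has an unconstrained minimizer $\Ms=ZZ^\T$ of rank $\rs$, where $Z\in\R^{n\times\rs}$ and $1\le\rs\le r\le n$. For all symmetric $M,H$ of rank at most $2r$,
\[
\mu\|H\|_F^2\le\ip{\nabla^2\phi(M)[H]}{H}\le L\|H\|_F^2,\qquad \mu>0.
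\]
\end{assumption}

We write
\[
\Delta(X)=f(X)-\phi(\Ms),\qquad \lambda=\lambda_{\rs}(\Ms),\qquad R=\frac{\mu\lambda^2}{2(1+\chi)}.
\]
The radius $R$ is the one used in the gradient dominance lemma of \cite{ZFZ}.\footnote{The statement of the main theorem in \cite{ZFZ} has a larger radius, involving $\mu/L$ in place of $L/\mu$. Proposition~\ref{prop:hyp}(a) shows that this must be a misprint.}

\subsection{Local convergence}

\begin{theorem}[Scalar damping]\label{thm:scalar}
Let $0<\Delta(X)<R$, and let $\sqrt{2\Delta(X)/L}\le\eta\le c\sqrt{2\Delta(X)/L}$. Then \eqref{prec} with $\alpha=1/(8L)$ satisfies
\[
\Delta(X_+)\le(1-1/K_c)\,\Delta(X),\qquad K_c=96\chi+64c\,(5+\sqrt k)\sqrt\chi .
\]
\end{theorem}

It is not necessary to know the optimal value.

\begin{corollary}[Computable parameters]\label{cor:param}
Let $\Delta(X_0)<R$ and $\alpha=1/(8L)$.
\begin{enumerate}
\item[(a)] If $\Delta(X_0)\le L\eta_0^2/2$, then the schedule $\eta_t=\eta_0(1-1/K_2)^{t/2}$ gives $\Delta(X_t)\le L\eta_t^2/2$ for all $t$. The same holds with any upper bound on $K_2$ in place of $K_2$.
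\item[(b)] The rule $\eta=\sqrt{12/(\mu L)}\,\|\nabla f(X)((X^\T X)^\dagger)^{1/2}\|_F$ reaches $\Delta\le\epsilon$ in $O(\chi(1+\sqrt k)\log(R/\epsilon))$ iterations.
\end{enumerate}
\end{corollary}

The rule in (b) is a rescaling of the one in \cite{ZFZ}. This confirms the linear dependence on $\chi$ observed there. The dependence on $k$, however, cannot be tuned away.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\chi\ge6$, $1\le\rs\le r$ and $n\ge r+2$. There is a quadratic $\phi$ satisfying Assumption~\ref{as} with $\mu=1$ and $L=\chi$, and there are points $X$ with arbitrarily small $\Delta(X)>0$, with the following property. For every $\alpha\ge0$ and $\eta>0$, both \eqref{prec} and \eqref{lm} give
\[
\Delta(X_+)\ge\Big(1-\frac{250}{\chi+\sqrt{\chi k}}\Big)\Delta(X).
\]
\end{theorem}

The obstruction is that $\nabla\phi(XX^\T)$ may have a single large eigenvalue. A scalar $\eta$ large enough to stabilize that direction slows down all $k$ extra columns. We therefore damp each direction separately:
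\begin{equation}\tag{MPrecGD}\label{mprec}
\begin{gathered}
X_+=X-\alpha V,\qquad VX^\T X+\Lambda V=\nabla f(X),\\
\Lambda=\frac{1}{\sqrt{\mu L}}\big[\nabla f(X)(X^\T X)^\dagger\nabla f(X)^\T\big]^{1/2}.
\end{gathered}
\end{equation}
Using $\|\Lambda\|_FI$ in place of $\Lambda$ would recover the rule of \cite{ZFZ}, up to scaling. Here $V$ is the minimum-norm solution, which has a closed form. Take compact eigendecompositions $\Lambda=U_1\operatorname{diag}(d_i)U_1^\T$ and $X^\T X=U_2\operatorname{diag}(m_j)U_2^\T$. Then
\[
V=U_1\Big[\frac{(U_1^\T\nabla f(X)U_2)_{ij}}{d_i+m_j}\Big]_{ij}U_2^\T .
\]
This takes two thin singular value decompositions, and hence $O(nr^2)$ operations.

\begin{theorem}[Matrix damping]\label{thm:matrix}
If $\Delta(X)<R$, then \eqref{mprec} with $\alpha=1/(16L)$ satisfies
\[
\Delta(X_+)\le\Big(1-\frac1{1728\,\chi}\Big)\Delta(X).
\]
\end{theorem}

The order $1/\chi$ is sharp for this method (Section~\ref{sec:lower}). The remaining hypotheses are also needed.

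\begin{proposition}[Necessity of the hypotheses]\label{prop:hyp}
Let $n\ge r+2$.
\begin{enumerate}
\item[(a)] For $\chi\ge9$, some quadratic $\phi$ satisfying Assumption~\ref{as} has a point with $\nabla f(X)=0$ and $\Delta(X)=16\mu\lambda^2/(\chi-1)$.
\item[(b)] Let $r>\rs$, and suppose that $\Ms$ is only required to minimize $\phi$ over $M\succeq0$. Then, even for $\chi=1$, neither \eqref{prec} nor \eqref{mprec} has a one-step contraction factor bounded away from $1$ near $\Ms$, whatever $\alpha$ and $\eta$ are.
\end{enumerate}
\end{proposition}

\subsection{Global convergence}

As in \cite{ZFZ}, we now also assume that the Hessian is Lipschitz. For symmetric $M,M',H$ of rank at most $2r$, we require
\begin{equation}\label{eq:L2}
|\ip{(\nabla^2\phi(M)-\nabla^2\phi(M'))[H]}{H}|\le L_2\|M-M'\|_F\|H\|_F^2 .
\end{equation}
We measure the distance from the landscape threshold by
\[
\sigma=1-\frac{1+\chi}{2\sqrt{\chi+r/\rs}},\qquad\text{so that}\qquad \sigma>0\iff r>\tfrac14(\chi-1)^2\rs .
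\]

\emph{Perturbed PrecGD} uses $\alpha=1/(8L)$ and an integer period $T$. It runs in epochs $j=0,\dots,J-1$. In epoch $j$, set
\[
\eta=2^{-j}\eta_0,\qquad \omega_j=1+L_2\eta/L,\qquad b=\frac{\eta}{65\,\omega_jT^2},
\]
and repeat the following round $\lceil\eta^2/(Tb^2)\rceil$ times:
\begin{enumerate}
\item Apply \eqref{prec} until $\|\nabla f(X)\|^*_{X,\eta}\le Lb$.
\item Add to $X$ a matrix drawn uniformly from $\{V:\|V\|_{X,\eta}\le b\}$.
\item Apply \eqref{prec} $T$ times.
\end{enumerate}

\begin{theorem}[Global linear convergence]\label{thm:global}
Assume \eqref{eq:L2} and $r>\frac14(\chi-1)^2\rs$. Let $X_0$ be arbitrary, let $\eta_0>0$ satisfy $\Delta(X_0)\le L\eta_0^2/4$, and let $p\in(0,1)$. Put
\[
a=\frac1{64}\min\Big\{\frac{\sigma}{\sqrt{\chi\rs}},\ (\chi r)^{-1/8}\Big\},
\qquad\text{and let}\qquad
T\ge\frac Ca\log\frac{nJ\omega_0}{ap},
\]
where $C$ is a sufficiently large absolute constant. With probability at least $1-p$, perturbed PrecGD returns a point with $\Delta\le4^{-J}L\eta_0^2/4$ after
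\[
O\big(T^4\,[J+(L_2\eta_0/L)^2]\big)\quad\text{iterations.}
\]
\end{theorem}

Combining this with Theorem~\ref{thm:matrix} gives the following. Here $\tilde O$ hides the fourth power of the logarithm in $T$, which does not involve $\epsilon$.

\begin{corollary}[Total complexity]
In the setting of Theorem~\ref{thm:global}, take the smallest admissible $T$ and the smallest $J\ge1$ with $4^{-J}L\eta_0^2/4<R$. Then continue with \eqref{mprec}. With probability at least $1-p$, any accuracy $\epsilon<R/2$ is reached in
\[
\tilde O\Big(\Big[\frac{(\chi\rs)^2}{\sigma^4}+\sqrt{\chi r}\Big]\Big[J+\frac{L_2^2\eta_0^2}{L^2}\Big]\Big)+O\Big(\chi\log\frac R\epsilon\Big)\quad\text{iterations.}
\]
\end{corollary}

For example, consider matrix sensing, $\phi(M)=\frac12\|\mathcal A(M-\Ms)\|^2$, with rank-$2r$ restricted isometry constant $\delta$. Then $L_2=0$, and $\sigma>0$ means exactly that $\delta<1/(1+\sqrt{\rs/r})$. Starting from $X_0=0$ with $\eta_0^2=4f(0)/L$, we have $J=O(\log(2\chi\rs\kappa))$. So ill-conditioning costs only a logarithm.

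\section{Preliminaries}

Except in Section~\ref{sec:lower}, we rescale $\phi$ so that $L=1$ and $\mu=1/\chi$. This does not change the iterates. At a point $X$, we write $\Delta=\Delta(X)$ and
\[
M=XX^\T,\quad S=\nabla\phi(M),\quad E=M-\Ms,\quad e=\|E\|_F,\quad \Gamma=\ip SE .
\]
Thus $\nabla f(X)=2SX$. Let $m_1\ge\dots\ge m_r$ be the eigenvalues of $X^\T X$. Since $\Ms$ has rank $\rs$, the Eckart--Young theorem gives
\begin{equation}\label{eq:EY}
\textstyle\sum_{i>\rs}m_i^2\le e^2 .
\end{equation}
Let $\Pi$ be the projector onto some leading eigenvectors of $M$, and let $\Pp=I-\Pi$. We will use
\[
N=\Pp\Ms\Pp,\qquad G_1=Z^\T\Pi Z,\qquad G_2=Z^\T\Pp Z .
\]
The matrices $N$ and $G_2$ have the same nonzero eigenvalues. Because $\Pp M\Pi=0$,
\begin{equation}\label{eq:blocks}
e^2=\|\Pi E\Pi\|_F^2+2\ip{G_1}{G_2}+\|\Pp E\Pp\|_F^2 .
\end{equation}

\begin{lemma}[Basic inequalities]\label{lem:basic}
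The following hold at every $X$, for every $V\in\R^{n\times r}$ and $\alpha\ge0$.
\begin{enumerate}
\item[(a)] $\frac\mu2e^2\le\Delta\le\frac12e^2$ and $\Gamma\ge\max\{\Delta,\sqrt{2\mu\Delta}\,e\}$.
\item[(b)] $\|S\|\le\sqrt{2\Delta}$, $\ \|SXX^\dagger\|_F\le\sqrt{2\Delta}$, and $\ip S{VV^\T}\le\sqrt{2\Delta}\,\|VV^\T\|_F$.
\item[(c)] If $Q$ projects onto $\range[X,Z]$, then $(1+\mu)\Gamma\ge\mu e^2+\|QSQ\|_F^2$.
\item[(d)] $f(X-\alpha V)\le f(X)-\alpha\ip{\nabla f(X)}V+\alpha^2\ip S{VV^\T}+\frac{\alpha^2}2\big(2\|VX^\T\|_F+\alpha\|VV^\T\|_F\big)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be an orthogonal projector of rank at most $2r$ with $QX=X$. On the linear space $\{H:H=QHQ\}$, the function $\phi$ is $1$-smooth and $\mu$-strongly convex. Its gradient there at $M$ is $QSQ$.

First let $Q$ project onto $\range[X,Z]$. We get the bounds on $\Delta$ in (a), and also $\Gamma\ge\Delta+\frac\mu2e^2$, which implies the rest of (a). Part (c) is the co-coercivity inequality \cite[Theorem~2.1.12]{Nes}, applied to $M$ and $\Ms$.

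For any $Q$ as above, we have $\phi(\Ms)\le\phi(M-QSQ)\le\phi(M)-\frac12\|QSQ\|_F^2$. Hence $\|QSQ\|_F\le\sqrt{2\Delta}$. Part (b) follows by projecting onto $\range[X,y]$ for an eigenvector $y$ of $S$, onto $\range[X,SX]$, and onto $\range[X,V]$. Part (d) is smoothness on the last of these spaces.
\end{proof}

\section{Local Linear Convergence}

We follow \cite{ZFZ} in combining a decrement bound with gradient dominance in a local norm. Their induction over the spectrum of $X$ is replaced here by one explicit test direction. We need the following variant of their basis alignment lemma, proved in Appendix~\ref{app:align}.

\begin{lemma}[Basis alignment]\label{lem:align}
Let $\Pi$ project onto $\rs$ leading eigenvectors of $M$. If $e<\lambda/\sqrt2$, then $\|N\|_F\le e^2/\lambda$.
\end{lemma}

\begin{lemma}[Test direction]\label{lem:test}
If $\Delta<R$, then there is $W\in\R^{n\times r}$ with
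\[
\ip{\nabla f(X)}W\ge\tfrac14\Gamma,\quad \|WX^\T\|_F^2\le\tfrac34e^2,\quad \|WW^\T\|_F\le\tfrac32e,\quad \|W\|_F^2\le\tfrac14(5+\sqrt k)e .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic}(a) gives $e<\lambda/\sqrt{1+\chi}\le\lambda/\sqrt2$. By Weyl's inequality, $m_{\rs}\ge\lambda-e>(\sqrt2-1)e$. Take $\Pi$ as in Lemma~\ref{lem:align}, and let $W=W_1+W_2$, where
\[
W_1=(I-\tfrac12\Pi)E\,((\Pi X)^\dagger)^\T,\qquad W_2=\tfrac12\Pp X .
\]
Then $W_1X^\T=(I-\frac12\Pi)E\Pi$ and $W_2X^\T=\frac12\Pp M\Pp$, and so $XW^\T+WX^\T=E+N$. Lemma~\ref{lem:basic}(c) gives $\Gamma\ge\frac{2\sqrt\chi}{1+\chi}e\|QSQ\|_F$. Since $N=QNQ$, Lemma~\ref{lem:align} yields
\[
|\ip SN|\le\frac{\|QSQ\|_F\,e}{\sqrt{1+\chi}}\le\frac12\sqrt{1+1/\chi}\;\Gamma\le\frac{\Gamma}{\sqrt2}.
\]
Therefore $\ip{\nabla f(X)}W=\Gamma+\ip SN\ge\Gamma/4$.

The row spaces of $W_1$ and $W_2$ are orthogonal, as are those of $W_1X^\T$ and $W_2X^\T$. For the first part,
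\[
\|W_1X^\T\|_F^2=\tfrac14\|\Pi E\Pi\|_F^2+\|\Pp E\Pi\|_F^2\le\tfrac12e^2,
\qquad
\|W_1W_1^\T\|_F\le\|W_1\|_F^2\le\frac{e^2}{2m_{\rs}}\le\tfrac54e .
\]
For the second part, \eqref{eq:EY} gives $\|W_2X^\T\|_F^2\le e^2/4$, $\|W_2W_2^\T\|_F\le e/4$ and $\|W_2\|_F^2\le\sqrt k\,e/4$. Adding these bounds completes the proof.
\end{proof}

\begin{lemma}[Gradient dominance]\label{lem:pl}
Let $0<\Delta<R$ and $\Lambda\succeq0$. Suppose that $VX^\T X+\Lambda V=\nabla f(X)$, and put
\[
g^2=\ip{\nabla f(X)}V=\|VX^\T\|_F^2+\ip\Lambda{VV^\T}.
\]
Then
\[
\Delta\le\Big(6\chi+\frac{24\|\Lambda\|_F}{\sqrt{2\mu\Delta}}\Big)g^2 .
\]
If $\Lambda=\eta I$, then $24\|\Lambda\|_F$ may be replaced by $4(5+\sqrt k)\eta$.
\end{lemma}

\begin{proof}
The map $V\mapsto VX^\T X+\Lambda V$ is self-adjoint and positive semidefinite. By Cauchy--Schwarz and Lemma~\ref{lem:test},
\[
\tfrac1{16}\Gamma^2\le g^2\big(\tfrac34e^2+\ip\Lambda{WW^\T}\big).
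\]
Multiply by $16\Delta/\Gamma^2$. Use $\Gamma^2\ge2\mu\Delta e^2$ on the first term and $\Gamma^2\ge\Delta\sqrt{2\mu\Delta}\,e$ on the second. Finally, bound $\ip\Lambda{WW^\T}$ by $\|\Lambda\|_F\|WW^\T\|_F$ or by $\eta\|W\|_F^2$.
\end{proof}

The next lemma holds at every point, not only near $\Ms$.

\begin{lemma}[Decrement]\label{lem:decr}
Let $\eta\ge\sqrt{2\Delta}$ and $g=\|\nabla f(X)\|^*_{X,\eta}$. Then \eqref{prec} with $\alpha=1/8$ gives $f(X_+)\le f(X)-g^2/16$.
\end{lemma}

\begin{proof}
Let $V=\nabla f(X)(X^\T X+\eta I)^{-1}$, so that $g^2=\|VX^\T\|_F^2+\eta\|V\|_F^2$. Lemma~\ref{lem:basic}(b) gives $\|S\|\le\eta$ and $g\le2\|SXX^\dagger\|_F\le2\eta$. Hence $\ip S{VV^\T}\le g^2$ and $\|VV^\T\|_F\le g^2/\eta\le2g$. By Lemma~\ref{lem:basic}(d),
\[
f(X_+)-f(X)\le-\alpha g^2+\alpha^2\big(1+\tfrac{81}{32}\big)g^2\le-\tfrac12\alpha g^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
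Lemma~\ref{lem:pl} gives $\Delta\le(6\chi+4c(5+\sqrt k)\sqrt\chi)g^2=K_cg^2/16$. Now apply Lemma~\ref{lem:decr}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:param}]
For (a), suppose inductively that $\sqrt{2\Delta(X_t)}\le\eta_t$. If $\eta_t\le2\sqrt{2\Delta(X_t)}$, apply Theorem~\ref{thm:scalar} with $c=2$. Otherwise, Lemma~\ref{lem:decr} gives $\sqrt{2\Delta(X_{t+1})}\le\eta_t/2\le\eta_{t+1}$.

For (b), let $g_0=\|\nabla f(X)((X^\T X)^\dagger)^{1/2}\|_F=2\|SXX^\dagger\|_F$. Lemma~\ref{lem:pl} with $\Lambda=0$ and Lemma~\ref{lem:basic}(b) give $\mu\Delta/6\le g_0^2\le8\Delta$. So Theorem~\ref{thm:scalar} applies with $c=7\sqrt\chi$.
\end{proof}

With matrix damping, $\Lambda$ need not dominate $S$. Instead it controls the size of the step.

\begin{lemma}[Bounded step]\label{lem:syl}
The direction in \eqref{mprec} satisfies $VV^\T\preceq\frac\mu4\Lambda$.
\end{lemma}

\begin{proof}
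Let $A=X^\T X$ and $B=\nabla f(X)(A^\dagger)^{1/2}$. Then $\nabla f(X)=BA^{1/2}$ and $BB^\T=\mu\Lambda^2$. By the polar decomposition, $B=\sqrt\mu\,\Lambda O$ with $\|O\|\le1$. The minimum-norm solution of $VA+\Lambda V=\nabla f(X)$ is therefore
\[
V=\sqrt\mu\,\Lambda^{1/2}\Theta,\qquad \Theta=\int_0^\infty\Lambda^{1/2}\exp(-t\Lambda)\,O\,A^{1/2}\exp(-tA)\,dt .
\]
For unit vectors $x,y$, the Cauchy--Schwarz inequality gives
\[
|x^\T\Theta y|\le\Big(\int_0^\infty x^\T\Lambda\exp(-2t\Lambda)x\,dt\Big)^{1/2}\Big(\int_0^\infty y^\T A\exp(-2tA)y\,dt\Big)^{1/2}\le\frac12 .
\]
So $\Theta\Theta^\T\preceq I/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
We may assume $\Delta>0$. We have $\|\Lambda\|_F=2\|SXX^\dagger\|_F/\sqrt\mu\le2\sqrt{2\Delta/\mu}$. So Lemma~\ref{lem:pl} gives $\Delta\le54\chi g^2$. By Lemma~\ref{lem:syl},
\[
\|VV^\T\|_F^2\le\tfrac\mu4\ip\Lambda{VV^\T}\le\tfrac\mu4g^2 .
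\]
Lemma~\ref{lem:basic}(b) then gives $\ip S{VV^\T}\le g\sqrt{\mu\Delta/2}\le\sqrt{27}\,g^2$. Substituting into Lemma~\ref{lem:basic}(d) with $\alpha=1/16$,
\[
f(X_+)-f(X)\le-\alpha g^2+\alpha^2\big(\sqrt{27}+\tfrac12(2+\tfrac1{32})^2\big)g^2\le-\frac{g^2}{32}\le-\frac{\Delta}{1728\chi}.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $\mu=1$ and $L=\chi$. The following construction prescribes the gradient along one ray.

\begin{lemma}[Prescribed gradient]\label{lem:interp}
Let $\bar E,\bar S$ be symmetric, and let $D=\bar S-\bar E$ satisfy $0<\|D\|_F^2\le(\chi-1)\ip D{\bar E}$. Then
\[
\phi(M)=\tfrac12\|M-\Ms\|_F^2+\frac{\ip D{M-\Ms}^2}{2\ip D{\bar E}}
\]
satisfies Assumption~\ref{as}. At $M=\Ms+\epsilon\bar E$, its gradient is $\epsilon\bar S$ and its value is $\frac{\epsilon^2}2\ip{\bar S}{\bar E}$.
\end{lemma}

\begin{proof}
The Hessian is the identity plus a positive semidefinite rank-one operator of norm $\|D\|_F^2/\ip D{\bar E}\le\chi-1$. The two formulas follow by substitution.
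\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We give two instances. In the first, the relative decrease is at most $4/\chi$. In the second, which needs $k\ge1$, it is at most $123/\sqrt{\chi k}$. Using the first when $k\le\chi$ and the second otherwise proves the theorem.

\emph{First instance.} This is Kantorovich's example for steepest descent. Let $Z=[e_1,Z']$, where $Z'$ has orthonormal columns orthogonal to the coordinate vectors $e_1,e_2,e_3$. Let
\[
\phi(M)=\tfrac12\|M-\Ms\|_F^2+(\chi-1)M_{13}^2,\qquad X=[x,Z',0].
\]
For $x=e_1+d$ with $d\in\operatorname{span}(e_1,e_2,e_3)$, we have $f(X)=2d_1^2+d_2^2+\chi d_3^2+O(\|d\|^3)$; in this instance the implied constants may depend on $\chi$. Take $d=\epsilon(e_2+e_3/\chi)$.

Only the first column of the gradient is nonzero. It equals $2\epsilon(e_2+e_3)+O(\epsilon^2)$, and its inner product with $x$ is $O(\epsilon^2)$. Hence \eqref{prec}, \eqref{lm} and \eqref{mprec} all change only $x$, and all give
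\[
x_+=x-h\epsilon\,(e_2+e_3+O(\epsilon))
\]
for some $h\ge0$, uniformly in $\alpha$ and $\eta$. If $f(X_+)\le f(X)$, then $x_+=\pm e_1+O(\epsilon)$, which forces $h=O(1)$. As $\epsilon\to0$, the best ratio $f(X_+)/f(X)$ therefore tends to
\[
\min_h\frac{(1-h)^2+\chi(1/\chi-h)^2}{1+1/\chi}=\Big(\frac{\chi-1}{\chi+1}\Big)^2>1-\frac4\chi .
\]

\emph{Second instance.} Let $Q$ project onto a $(k+1)$-dimensional subspace orthogonal to $\range Z$. In this subspace, choose an $n\times k$ matrix $U$ with orthonormal columns and a unit vector $u$ with $\|U^\T u\|^2=w$, where $w=1/(\chi-2)$. Put
\[
s=\sqrt{(\chi-2)k}\ge2,\qquad \bar E=UU^\T,\qquad \bar S=2Q+(s-2)uu^\T .
\]
Note that $s^2w=k$. With $D=\bar S-\bar E$, we have $\ip D{\bar E}=k+(s-2)w\ge k$ and
\[
\|D\|_F^2=k+4+2(s-2)(2-w)+(s-2)^2\le k+s^2=(\chi-1)k .
\]
So Lemma~\ref{lem:interp} applies. At $X=[Z,\sqrt\epsilon\,U]$, we have $f(X)\ge\epsilon^2k$ and $\nabla f(X)=[0,2\epsilon^{3/2}\bar SU]$. Both methods give $X_+=[Z,\sqrt\epsilon\,(U-Y)]$, where
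\[
Y=h_1UU^\T\bar SU+h_2(I-UU^\T)\bar SU,\qquad 0\le h_1\le h_2\le2h_1 .
\]
Indeed, $h_1=h_2$ for \eqref{prec}. For \eqref{lm}, the operator $\mathcal J^*\mathcal J(V)=2(VX^\T X+XV^\T X)$ acts on the two components as multiplication by $4\epsilon$ and by $2\epsilon$.

We have $\|\bar SU\|_F^2=4(k-w)+s^2w\le5k$, and so $\ip{\bar SU}Y\le10h_1k$. Also
\[
u^\T Y=\big[h_1(2+(s-2)w)+h_2(s-2)(1-w)\big]u^\T U ,
\]
and the bracket is at least $h_1s$. Since $\bar S\succeq suu^\T$, this gives $\ip{\bar S}{YY^\T}\ge h_1^2s^3w=h_1^2sk$. By the convexity of $\phi$,
\[
f(X)-f(X_+)\le\epsilon^2\big(2\ip{\bar SU}Y-\ip{\bar S}{YY^\T}\big)\le\epsilon^2k(20h_1-sh_1^2)\le\frac{100}{s}f(X).
\]
Finally, $100/s\le123/\sqrt{\chi k}$ for $\chi\ge6$.
\end{proof}

The rank dependence remains if progress is measured by distance. In the second instance, rotate the columns of $U$ so that $k-1$ of them are orthogonal to $u$. These columns are multiplied by $1-2h_1$, and the remaining column has $u$-component of size at least $\sqrt w\,(h_1s-1)$. If the error $e$ does not increase, then $h_1\le2k^{-1/4}$. Hence $e^2$ contracts by a factor no smaller than $1-17k^{-1/4}$.

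\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
(a) Let $t=8/(\chi-1)$, $x=\sqrt{1-t}\,e_1$ and $z=x+\sqrt t\,e_2$. With $Z'$ as above, take $Z=[z,Z']$ and $X=[x,Z',0]$, so that $\lambda=1$. Let $\bar E=xx^\T-zz^\T$ and $\bar S=-4e_2e_2^\T$. Then $\|\bar E\|_F^2=2t-t^2$ and $\ip{\bar S}{\bar E}=4t$. It follows that $\ip D{\bar E}\ge2t$ and $\|D\|_F^2\le16=2t(\chi-1)$. Lemma~\ref{lem:interp} with $\epsilon=1$ gives $\nabla f(X)=2\bar SX=0$ and $\Delta(X)=2t$.

(b) Take unit vectors $u,y$ orthogonal to $\range Z$, with $u^\T y=\epsilon$. Let $\phi(M)=\frac12\|M-\Ms\|_F^2+u^\T Mu$ and $X=[Z,\sqrt\epsilon\,y,0]$. Then $\Delta\ge\epsilon^2/2$, $S=\epsilon yy^\T+uu^\T$ and $Sy=\epsilon(y+u)$. Both methods replace $y$ by $y-hSy$ for some scalar $h$. We have $\|Sy\|^2\le4\epsilon^2$ and $y^\T S^3y\ge(u^\T Sy)^2\ge\epsilon^2$. By convexity, the decrease is at most
\[
\epsilon\big(2h\|Sy\|^2-h^2y^\T S^3y\big)\le16\epsilon^3\le32\epsilon\Delta .\qedhere
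\]
\end{proof}

\section{Global Convergence}

The proof has two parts. We first establish a strict saddle property in the local norm, with constants that are the same at every error scale. We then show that a perturbation finds the negative curvature in a time that is also independent of the scale.

\subsection{A scale-free strict saddle property}

The next lemma produces the threshold of \cite{Z22}.

\begin{lemma}[Threshold inequality]\label{lem:thresh}
Let $X$ have full column rank, let $\Pi=XX^\dagger$, and let $\ell=m_r$. Suppose that $y^\T Sy\ge-\ell-\gamma$ for all unit $y\perp\range X$, where $\gamma\ge0$. Then
\[
-\ip SN\le(1-\sigma)\Gamma+\gamma\sqrt{\rs}\,e .
\]
\end{lemma}

\begin{proof}
Let $\varrho=r/\rs$, let $\beta_1,\dots,\beta_{\rs}$ be the eigenvalues of $G_2$, and let $t_i=\min\{\beta_i,\ell\}$. We claim that
\begin{equation}\label{eq:elb}
e^2\ge\textstyle\sum_i(\beta_i^2+\varrho\,t_i^2).
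\end{equation}
Let $B$ have the eigenvectors of $G_2$ and the eigenvalues $t_i$, so that $0\preceq B\preceq G_2$. On $\range X$ we have $\Pi E\Pi\succeq\ell I-\Pi\Ms\Pi$. The eigenvalues of $\Pi\Ms\Pi$ on this space are those of $G_1$, together with $k$ zeros. Writing $(\cdot)_+$ for the positive part, we get
\[
\|\Pi E\Pi\|_F^2\ge k\ell^2+\|(\ell I-G_1)_+\|_F^2\ge k\ell^2+2\ip{\ell I-G_1}B-\|B\|_F^2 .
\]
Substitute this into \eqref{eq:blocks}, and use $\ip{G_1}{G_2-B}\ge0$ and $\Pp E\Pp=-N$. The result is
\[
e^2\ge\textstyle\sum_i\big[(\varrho-1)\ell^2+2\ell t_i-t_i^2+\beta_i^2\big].
\]
Since $t_i\le\ell$, this proves \eqref{eq:elb}.

For the indices with $\beta_i>0$, let $y_i$ be corresponding orthonormal eigenvectors of $N$. They lie in $\range[X,Z]$ and are orthogonal to $\range X$. Let $s_i$ be the number $-y_i^\T Sy_i$ clipped to $[0,\ell]$, and let $s_i=0$ when $\beta_i=0$. Then $\sum_is_i^2\le\|QSQ\|_F^2$, with $Q$ as in Lemma~\ref{lem:basic}(c). Moreover,
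\[
-\ip SN\le\textstyle\sum_is_i\beta_i+\gamma\tr N\le\sum_is_i\beta_i+\gamma\sqrt{\rs}\,e .
\]
For each $i$, we have
\[
s_i^2+\mu(\beta_i^2+\varrho\,t_i^2)\ge2\sqrt{\mu(1+\mu\varrho)}\,s_i\beta_i=2\mu\sqrt{\chi+\varrho}\;s_i\beta_i .
\]
Indeed, if $t_i=\ell$, the left side is at least $(1+\mu\varrho)s_i^2+\mu\beta_i^2$. If $t_i=\beta_i$, it equals $s_i^2+\mu(1+\varrho)\beta_i^2$. In both cases the AM--GM inequality applies. Summing over $i$, and using \eqref{eq:elb} and Lemma~\ref{lem:basic}(c), we obtain $2\mu\sqrt{\chi+\varrho}\sum_is_i\beta_i\le(1+\mu)\Gamma$. That is, $\sum_is_i\beta_i\le(1-\sigma)\Gamma$.
\end{proof}

\begin{lemma}[Strict saddle property]\label{lem:saddle}
Let $\sigma>0$, and let $a$ be as in Theorem~\ref{thm:global}. Suppose that $\eta^2/32\le\Delta\le\eta^2/2$ and $g=\|\nabla f(X)\|^*_{X,\eta}\le a^2\eta$. Then some $V$ satisfies
\[
\ip{\nabla^2f(X)[V]}V<-a\|V\|_{X,\eta}^2 .
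\]
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:scales}
\eta/4\le e\le\sqrt\chi\,\eta,\qquad \|S\|\le\eta,\qquad \eta e\le4\sqrt\chi\,\Gamma .
\end{equation}
Let $u_i$ be orthonormal eigenvectors of $M$ for the eigenvalues $m_i$. Then
\begin{equation}\label{eq:g}
g^2=4\sum_i\frac{m_i}{m_i+\eta}\|Su_i\|^2 .
\end{equation}
Let $\Pi$ project onto the $u_i$ with $m_i>a\eta$. From \eqref{eq:g}, $g^2\ge2a\|S\Pi\|_F^2$. Hence $\|S-\Pp S\Pp\|_F\le\sqrt2\,\|S\Pi\|_F\le a\eta$, and so
\begin{equation}\label{eq:split}
\Gamma\le a\eta e+\ip S{\Pp M\Pp}-\ip SN .
\end{equation}
Let $\ell=m_r$, and let $v$ be a corresponding unit eigenvector of $X^\T X$. Testing the Hessian on $V=yv^\T$, for a unit vector $y$, gives
\begin{equation}\label{eq:curv}
2y^\T Sy+2\ell+2(y^\T Xv)^2\ge-a(\ell+\eta).
\end{equation}

\emph{Case 1: $\ell>a\eta$.} Here $\Pi=XX^\dagger$ and $\Pp M\Pp=0$. For unit $y\perp\range X$, we have $y^\T Sy\ge-\ell-a\eta$. This follows from \eqref{eq:curv} if $\ell\le\eta$, and from $\|S\|\le\eta$ otherwise. Lemma~\ref{lem:thresh}, \eqref{eq:split} and \eqref{eq:scales} now give
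\[
\sigma\Gamma\le2a\sqrt{\rs}\,\eta e\le8a\sqrt{\chi\rs}\,\Gamma\le\sigma\Gamma/8 ,
\]
which is impossible because $\Gamma>0$.

\emph{Case 2: $\ell\le a\eta$.} Now \eqref{eq:curv} gives $S\succeq-3a\eta I$. Note that $\sqrt{\rs}\,a\eta\le e$. Let $Q_N$ project onto $\range N$, which has dimension at most $\rs$. Then
\[
\tr N=\ip{Q_N}{\Pp M\Pp}-\ip{Q_N}E\le\rs a\eta+\sqrt{\rs}\,e\le2\sqrt{\rs}\,e .
\]
Therefore
\[
a\eta e-\ip SN\le7a\sqrt{\rs}\,\eta e\le28a\sqrt{\chi\rs}\,\Gamma\le\Gamma/2 .
\]
By \eqref{eq:EY}, we have $\sum_{m_i\le a\eta}m_i\le\rs a\eta+\sqrt r\,e\le2\sqrt r\,e$. Using \eqref{eq:split}, then \eqref{eq:g} with Cauchy--Schwarz, we obtain
\[
\frac{\eta^2}{64}\le\frac\Gamma2\le\ip S{\Pp M\Pp}\le\frac g2\Big(\sum_{m_i\le a\eta}m_i(m_i+\eta)\Big)^{1/2}\le g\,(\eta\sqrt r\,e)^{1/2}\le a^2(\chi r)^{1/4}\eta^2 .
\]
The right side is at most $\eta^2/64^2$, a contradiction.
\end{proof}

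\subsection{Proof of Theorem~\ref{thm:global}}

The following lemma is proved in Appendix~\ref{app:escape}. It uses the coupling argument of Jin et al.\ \cite{Jin}, which \cite{ZFZ} adapted to a variable metric. The new point is that no constant depends on $\|X\|$.

\begin{lemma}[Escape from a saddle point]\label{lem:escape}
Let $T\ge18$, $\omega=1+L_2\eta$ and $b=\eta/(65\omega T^2)$. Suppose that $\Delta(X)\le\eta^2/4$ and $\|\nabla f(X)\|^*_{X,\eta}\le b$. Then step~2 of a round increases $f$ by at most $\frac92b^2$, and the iterations in step~3 do not increase $f$.

Suppose also that $\ip{\nabla^2f(X)[V]}V<-a\|V\|^2_{X,\eta}$ for some $V$, where $0<a\le1$. Then steps~2 and~3 together decrease $f$ by at least $Tb^2/4$, except with probability at most $4nT\exp(-aT/9)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Consider a round that starts with $\Delta\le\eta^2/4$. By Lemma~\ref{lem:decr}, every iteration in step~1 decreases $f$ by at least $b^2/16$, so step~1 terminates. Since $T\ge1/a$, we have $b\le a^2\eta$.

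If $\Delta\ge\eta^2/32$ after step~1, then Lemmas~\ref{lem:saddle} and~\ref{lem:escape} give a decrease of $Tb^2/4$. The exceptional event in Lemma~\ref{lem:escape} will be called a failure. If instead $\Delta<\eta^2/32$, the round ends with $\Delta\le\eta^2/32+\frac92b^2\le\eta^2/16$. So a round without failure satisfies
\[
\Delta_{\mathrm{end}}\le\max\{\Delta_{\mathrm{start}}-Tb^2/4,\ \eta^2/16\}.
\]
After $\lceil\eta^2/(Tb^2)\rceil$ such rounds, $\Delta\le\eta^2/16=(\eta/2)^2/4$. This is the starting condition of the next epoch. By induction, the output has the stated accuracy if no failure occurs.

There are $O(J\omega_0^2T^3)$ rounds in all. A union bound over the first failure gives a failure probability of
\[
O\big(nJ\omega_0^2T^4\exp(-aT/9)\big)=O\big(nJ\omega_0^2a^{-4}\exp(-aT/18)\big),
\]
which is at most $p$ when $C$ is large enough.

It remains to count iterations. In epoch $j$, the initial suboptimality and the increases due to perturbations total at most $\eta^2$. So step~1 accounts for at most $16\eta^2/b^2$ iterations, and step~3 for at most $\eta^2/b^2+T$. Both are $O(\omega_j^2T^4)$. Finally, $\sum_j\omega_j^2\le2J+\frac83(L_2\eta_0)^2$.
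\end{proof}

\section{Conclusions}

The best contraction that scalar damping can guarantee per iteration is of order $1/(\chi+\sqrt{\chi(r-\rs)})$. Matrix damping improves this to order $1/\chi$ for every search rank. With perturbations, PrecGD converges linearly from any point, throughout the range where the landscape is guaranteed to be benign.

Two questions remain open. First, Theorem~\ref{thm:lower} concerns a single iteration, so it does not exclude gains from schedules planned over many iterations. Second, we have not shown that the factor $(\chi\rs)^2/\sigma^4$ in the global phase is necessary. Our analysis follows only one direction of negative curvature at a time, and it does not attain the local rate globally.

\appendix

\section{Proof of Basis Alignment (Lemma~\ref{lem:align})}\label{app:align}

The first step is taken from the basis alignment argument of \cite{ZFZ}. Let $\nu_1=\lambda_{\min}(G_1)$ and $\nu_2=\lambda_{\max}(G_2)$. Since $G_1+G_2=Z^\T Z$, we have $\nu_1+\nu_2\ge\lambda$.

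Suppose that $\nu_2\ge\nu_1$. Testing $E$ on the corresponding eigenvectors of $\Pi\Ms\Pi$ and $N$ gives $\|\Pi E\Pi\|\ge m_{\rs}-\nu_1$ and $\|\Pp E\Pp\|\ge\nu_2-m_{\rs}$. By \eqref{eq:blocks},
\[
e^2\ge\tfrac12(\nu_2-\nu_1)^2+2\nu_1\nu_2=\tfrac12(\nu_1+\nu_2)^2\ge\tfrac12\lambda^2 ,
\]
contrary to the hypothesis. Hence $\nu_1>\nu_2$, and so $\nu_1>\lambda/2$. Using \eqref{eq:blocks} again, $e^2\ge2\nu_1\tr G_2\ge\lambda\|N\|_F$. \qed

\section{Proof of Escape from a Saddle Point (Lemma~\ref{lem:escape})}\label{app:escape}

\paragraph{Local coordinates.}
Put $P=X^\T X+\eta I$ and define
\[
X_Y=X+YP^{-1/2},\qquad F(Y)=f(X_Y),\qquad A_Y=X_YP^{-1/2},\qquad B_Y=A_Y^\T A_Y+\eta P^{-1}.
\]
Then $B_0=I$ and $\|\nabla F(0)\|_F\le b$. Step~2 draws $Y_0$ uniformly from the Frobenius ball of radius $b$. In these coordinates, \eqref{prec} reads
\[
Y_+=Y-\tfrac18G(Y),\qquad G(Y)=\nabla F(Y)B_Y^{-1}.
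\]
Let $\rho=Tb=\eta/(65\omega T)$, and let $Y,Y'$ lie in the ball $\mathcal B=\{\|Y\|_F\le\rho\}$. Since $\|A_0\|\le1$ and $\|P^{-1}\|\le1/\eta$, we have $\|A_Y\|\le2$ and $\|A_Y-A_{Y'}\|\le\|Y-Y'\|_F/\eta$. Thus $\|B_Y-B_{Y'}\|\le4\|Y-Y'\|_F/\eta$, and consequently
\begin{equation}\label{eq:B}
\|B_Y^{-1}\|\le2,\qquad \|B_Y^{-1}-I\|\le8\rho/\eta,\qquad \|B_Y^{-1}-B_{Y'}^{-1}\|\le16\|Y-Y'\|_F/\eta .
\end{equation}

\paragraph{The Hessian.}
Let $M_Y=X_YX_Y^\T$ and $S_Y=\nabla\phi(M_Y)$. For $\|W\|_F=1$, put $C_Y=A_YW^\T+WA_Y^\T$. Then
\[
\ip{\nabla^2F(Y)[W]}W=2\ip{S_Y}{WP^{-1}W^\T}+\ip{\nabla^2\phi(M_Y)[C_Y]}{C_Y}.
\]
Because $\|S\|\le\eta$, the operator $H=\nabla^2F(0)$ has eigenvalues in $[-2,6]$.

By convexity and Cauchy--Schwarz, $|\ip{\nabla^2\phi(M')[C]}{C'}|\le\|C\|_F\|C'\|_F$ whenever $M',C,C'$ have rank at most $2r$. Integrating along the segment from $M$ to $M_Y$ gives $\|S_Y-S\|\le\|M_Y-M\|_F\le3\|Y\|_F$. The matrices $C_Y-C_0$ and $C_Y+C_0$ have rank at most $2r$, and Frobenius norms at most $2\|Y\|_F/\eta$ and $6$. Also $\|C_0\|_F\le2$. Together with \eqref{eq:L2}, these bounds give
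\begin{equation}\label{eq:H}
\|\nabla^2F(Y)-H\|\le\Big(\frac6\eta+\frac{12}\eta+12L_2\Big)\|Y\|_F\le\frac{18\omega\rho}\eta\le1 .
\end{equation}
So $\|\nabla^2F\|\le7$ and $\|\nabla F\|_F\le8\rho$ on $\mathcal B$. In particular, $F(Y_0)\le F(0)+\frac92b^2$. The suboptimality thus stays below $\eta^2/2$, and Lemma~\ref{lem:decr} applies to all later iterations. This proves the first claim.

Next, write
\[
G(Y)-G(Y')=(\nabla F(Y)-\nabla F(Y'))B_Y^{-1}+\nabla F(Y')(B_Y^{-1}-B_{Y'}^{-1}).
\]
By \eqref{eq:B} and \eqref{eq:H},
\begin{equation}\label{eq:lin}
\tfrac18\|G(Y)-G(Y')-H[Y-Y']\|_F\le\frac{18+56+128}{8}\,\frac{\omega\rho}\eta\,\|Y-Y'\|_F\le\theta\|Y-Y'\|_F,
\end{equation}
where $\theta=0.4/T$.

\paragraph{Localization.}
Call $Y_0$ \emph{stuck} if $F(Y_0)-F(Y_T)\le Tb^2/2$. If $Y_0$ is not stuck, the net decrease is at least $Tb^2/2-\frac92b^2\ge Tb^2/4$. It therefore suffices to bound the probability of being stuck.

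For $Y_t\in\mathcal B$, the bound \eqref{eq:B} and Lemma~\ref{lem:decr} give
\[
\|Y_{t+1}-Y_t\|_F^2\le\tfrac1{32}\ip{\nabla F(Y_t)}{G(Y_t)}\le\tfrac12\big(F(Y_t)-F(Y_{t+1})\big).
\]
By induction and Cauchy--Schwarz, a stuck trajectory satisfies $\|Y_t-Y_0\|_F\le Tb/2=\rho/2$ for all $t\le T$. Hence it remains in $\mathcal B$.

\paragraph{Coupling.}
Let $W$ be a unit eigenvector for the smallest eigenvalue of $H$, which is less than $-a$. Then $W$ is an eigenvector of $I-H/8$ with eigenvalue $q=\|I-H/8\|\ge1+a/8$. Take two stuck points that differ by $dW$, and let $D_t$ be the difference of their trajectories. By \eqref{eq:lin},
\[
D_{t+1}=(I-H/8)[D_t]+\xi_t,\qquad \|\xi_t\|_F\le\theta\|D_t\|_F .
\]
Thus $\|D_t\|_F\le(q+\theta)^t|d|$, and
\[
\|D_T-q^TdW\|_F\le\big((q+\theta)^T-q^T\big)|d|\le(\exp(0.4)-1)\,q^T|d|\le\tfrac12q^T|d| .
\]
Since $\|D_T\|_F\le2\rho$, we conclude that $|d|\le4\rho q^{-T}\le4Tb\exp(-aT/9)$.

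So every line parallel to $W$ meets the stuck set in measure at most $4Tb\exp(-aT/9)$. The ratio of the volumes of the balls of radius $b$ in dimensions $nr-1$ and $nr$ is at most $\sqrt{nr}/b\le n/b$. The probability of being stuck is therefore at most $4nT\exp(-aT/9)$. \qed

\end{document}
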